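# Simulation of gravitational wave detector network response with guaranteed accuracy and minimal state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulated signals are injected into detector data in separate stretches, or frames. Arrival times fall between samples, so each frame needs information about the waveform outside it. This paper gives an explicit method that turns an evenly sampled waveform into the response of any network of moving, finite-arm interferometers, to a prescribed accuracy $\varepsilon$. For Nyquist frequency $f_N$ and highest signal frequency $f_{\max}$, it passes

$$
\frac{1+o(1)}{\pi^2}\,\ln\frac{f_N+f_{\max}}{f_N-f_{\max}}\;\ln\frac1\varepsilon \qquad(\varepsilon\to0)
$$

real numbers per polarization in each direction across a frame boundary. The same numbers serve all detectors, sky locations and arrival times. No stable method with this property, linear or not, has a smaller leading coefficient at any bandwidth.

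## 1 Introduction

A response simulator takes the two polarizations of a plane wave and returns the samples that each detector would record. GravEn, by Stuver and Finn [1], does this for static detectors in the short-antenna approximation. For waveforms read from a file it rounds the arrival time to a whole sample. The method described here removes these three restrictions and bounds the error of every output sample.

Finite-arm responses are well understood [2, 3], and current packages include both long arms and Earth's rotation [4, 5]. Inter-sample times are usually handled with a finite interpolation kernel, such as the windowed sinc of [4] or the continuously differentiable kernels of Staab et al. [6].

Huang and Zhang [7] recently found the limit of that approach. Put $\Omega=\pi f_{\max}/f_N$ and $\delta=\pi-\Omega$. The least worst-case error obtainable from the $2m$ nearest samples lies between two constant multiples of $m^{-1/2}\tan^{2m+1/2}(\Omega/4)$. For small $\delta$, each frame must therefore borrow about $\delta^{-1}\ln(1/\varepsilon)$ samples from either neighbor.

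Recursive filters replace $1/\delta$ by a logarithm. This is familiar from elliptic half-band filters [8] and from low-rank approximation of Cauchy matrices [9]. For the particular delay of half a sample, Gawlik and Nakatsukasa [10] determined the optimal all-pass filter.

The new result here is the sharp leading coefficient for handling all delays at once, over all stable algorithms, together with a kernel that attains it.

Section 2 describes the method and states the result. Sections 3–5 derive its components: the time projector, the frame function and the detector projector. Section 6 proves the lower bound, and Section 7 comments on injection and on the limits of the result.

## 2 Driver Function - `simulate`

Names in `fixed width font` label mathematical maps, not existing software.

### 2.1 Structure of the Driver

Time is measured at Earth's center, in waveform samples. Write $\hat h(\omega)=\int h(t)e^{-i\omega t}dt$, and let $\|\cdot\|$ be the $L^2$ or $\ell^2$ norm. Fix $0<\Omega<\pi$ and $0<\varepsilon\le1/e$. Let $B_\Omega$ be the real square-integrable functions with spectrum in $[-\Omega,\Omega]$. These satisfy $\sum_jh(j)^2=\|h\|^2$.

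Each polarization is supplied as a table

$$
x_j=h(j)+e_j,\qquad h\in B_\Omega,\quad e\in\ell^2(\mathbb Z). \tag{1}
$$

The term $e$ holds numerical error and any out-of-band content.

The driver has three steps.

1. It runs one recursive filter forward through the table and one backward, and saves their states at the frame boundaries.
2. It reconstructs the waveform in each frame from that frame's samples and the two adjacent states.
3. It projects the reconstruction onto each detector.

Only the last step involves the source position or the detectors.

### 2.2 Outputs

Put $L=\ln(1/\varepsilon)$, $b=\pi+\Omega$ and $\lambda=10L/\delta$, and define

$$
r_*=\frac{L}{\pi^2}\ln\frac b\delta,\qquad a_0=\min\left\{\frac15,\frac{\delta}{\sqrt{4+L/\pi}}\right\},
$$

$$
r(\Omega,\varepsilon)=\left\lceil r_*+\frac34+\frac1{2\pi}\ln\left(1+\frac{4\pi^2}{a_0^2}\right)\right\rceil . \tag{2}
$$

Call a reconstruction $y$ *$(\varepsilon,M)$-accurate* at time $t$ if every input (1) gives

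$$
|y(t)-h(t)|\le\varepsilon\|h\|+M\|e\|. \tag{3}
$$

The letter $C$ denotes absolute constants.

**Theorem.**

**(i)** *There is an explicit linear, time-invariant reconstruction that is $(\varepsilon,4)$-accurate at all times. For every integer $A$, its values at $t\ge A$ depend on the samples before $A$ only through the $r(\Omega,\varepsilon)$ state variables of a stable recursion.*

**(ii)** *Let $0<\eta<\delta$, and let the frames have integer endpoints and length $\Lambda\ge2e\lceil L\rceil/\eta$. In each frame, a $(5\varepsilon,8)$-accurate reconstruction can be formed from the samples of that frame, $r(\Omega+\eta,\varepsilon)$ forward state variables and equally many backward ones.*

**(iii)** *Let $M\ge1$ and $T=\lceil2e\lceil L\rceil/\delta\rceil$. Suppose that a reconstruction is $(\varepsilon,M)$-accurate on $[0,T]$ and depends only on $(x_j)_{j\ge0}$ and on $\sigma((x_j)_{j<0})$, where $\sigma:\ell^2\to\mathbb R^n$ is continuous. Then*

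$$
n\ge r_*-C\ln\lambda\,\ln(M\lambda).
$$

For fixed $M\ge4$, the least possible state size is therefore $r_*+O(\ln^2\lambda)$. Taking $\eta=\delta/(2L)$ in (ii) raises $r_*$ by less than one. By (iii) and its time reversal, the frame method is then optimal to leading order in both directions at once. Section 5 carries the error bounds over to the detector outputs.

Table 1 compares the coefficients of $L$ in the state size per direction.

- For the best centered kernel the coefficient is $1/[2\ln\cot(\Omega/4)]$, by [7].
- For the optimal half-sample filter it is $\mathbf K(\sin\frac\Omega2)/[2\pi\mathbf K(\cos\frac\Omega2)]$, by [10], where $\mathbf K$ is the complete elliptic integral. This filter needs a further stage to reach other delays.

| $f_{\max}$ (Hz) | Best kernel | Half-sample filter | This work, all delays | $r(\Omega,10^{-12})$ |
|---|---|---|---|---|
| 2048 | 0.310 | 0.108 | 0.052 | 4 |
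| 4096 | 0.567 | 0.159 | 0.111 | 5 |
| 7000 | 2.17 | 0.290 | 0.258 | 10 |
| 8000 | 13.6 | 0.475 | 0.449 | 15 |

*Table 1. The formulas above, evaluated for a sampling rate of 16384 Hz.*

For example, take $f_{\max}=8000$ Hz and require an error of at most $10^{-12}\|h\|$. The explicit lower bound of [7] forces a centered kernel to use more than 300 samples on each side. Part (ii), with one-second frames, uses 17 numbers in each direction.

## 3 Inter-sample Time Projector - `interp`

### 3.1 Definition of the Kernel

The kernel has the classical form of cardinal interpolation: a generating spectrum $G$ divided by the sum of its aliases [11]. For a one-sided generator, zeros of that sum make the kernel extend to the other side, as discussed in [12]. The task is to suppress the aliases by a factor $\varepsilon$ while creating as few zeros as possible.

For $\operatorname{Im}\zeta>0$, let $\ell_c(\zeta)=\log[(\zeta-c)/(\zeta+c)]$, with the principal branch. Its imaginary part is the angle that $[-c,c]$ subtends at $\zeta$. With $\gamma=L/\pi$ and $r=r(\Omega,\varepsilon)$, define

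$$
G(\zeta)=\frac{\exp[-i\gamma\ell_\Omega(\zeta)-i\ell_\pi(\zeta+ia)]}{(\pi-i\zeta)^3},
\qquad
a=\frac{2\pi}{\sqrt{e^{2\pi(r-r_*-3/4)}-1}}. \tag{4}
$$

By (2), $0<a\le a_0$. In particular $a\le\delta/2$. Also $G(-\bar\zeta)=\overline{G(\zeta)}$.

On the real axis,

$$
|G(\omega)|=\frac{e^{\alpha(\omega)}}{(\pi^2+\omega^2)^{3/2}}\times
\begin{cases}1/\varepsilon,&|\omega|<\Omega,\\1,&|\omega|>\Omega,\end{cases}
\qquad
\alpha(\omega)=\arctan\frac{\pi-\omega}a+\arctan\frac{\pi+\omega}a . \tag{5}
$$

For $\omega>\Omega$, the phase of $G$ is

$$
\Phi(\omega)=3\arctan\frac\omega\pi+\gamma\ln\frac{\omega+\Omega}{\omega-\Omega}
+\frac12\ln\frac{(\omega+\pi)^2+a^2}{(\omega-\pi)^2+a^2}.
$$

The choice of $a$ gives $\Phi(\pi)=\pi r$. The two aliases that meet at the Nyquist frequency therefore add in phase.

Now set

$$
\Theta_t(\zeta)=\sum_{m\in\mathbb Z}G(\zeta+2\pi m)e^{i(\zeta+2\pi m)t},
\qquad
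k(t)=\frac1{2\pi}\int_{\mathbb R}\frac{G(\omega)}{\Theta_0(\omega)}e^{i\omega t}d\omega .
$$

The function `interp` returns $Sx(t)=\sum_jk(t-j)x_j$.

### 3.2 Accuracy

For $|\omega|\le\pi$, $\omega\ne\pm\Omega$, let $R_m=G(\omega+2\pi m)/G(\omega)$. The estimates needed are

$$
\operatorname{Re}\sum_mR_m\ge0.47,\qquad \sum_m|R_m|\le4\operatorname{Re}\sum_mR_m, \tag{6}
$$

$$
\sum_{m\ne0}|R_m|\le\frac\varepsilon3\qquad(|\omega|<\Omega). \tag{7}
$$

By symmetry it suffices to take $\omega=\pi-u$ with $0\le u\le\pi$. The function $\alpha$ is even and decreases with $|\omega|$. Since $a\le1/5$,

$$
\alpha(\pi-2a)>2.6,\qquad\alpha(\pi-a)>2.3,\qquad\alpha(\pi)>1.53,
$$

$$
\alpha(\pi+a)<0.79,\qquad\alpha(\pi+2a)<0.47,\qquad\alpha(2\pi)<0.07 .
$$

*Distant aliases.* For $m\ne0,-1$, the numbers $|\omega+2\pi m|$, taken in order, are at least $2\pi,3\pi,\dots$. Hence (5) gives

$$
\sum_{m\ne0,-1}|R_m|\le e^{0.07-\alpha(\omega)}\sum_{j\ge2}\frac2{j^2}\le1.29\,e^{0.07-\alpha(\omega)}<0.3 . \tag{8}
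$$

*The nearest alias for $u\ge a$.* Here $|R_{-1}|\le e^{0.79-2.3}<0.23$. Together with (8), this proves (6) in this range.

*The nearest alias for $u\le a$.* Here $|R_{-1}|\le1$. Because $\Phi(\pi)=\pi r$, the phase of $R_{-1}$ is $-\Delta$ modulo $2\pi$, where

$$
\Delta=\Phi(\pi+u)+\Phi(\pi-u)-2\Phi(\pi)
=\gamma\ln\frac{1-u^2/b^2}{1-u^2/\delta^2}-\ln\left(1+\frac{u^2}{a^2}\right)+\Delta' .
$$

The first term lies between $0$ and $\gamma a^2/(\delta^2-a^2)\le1$. The second lies in $[-\ln2,0]$. The remainder $\Delta'$ is the second difference of $3\arctan(\omega/\pi)+\frac12\ln[(\omega+\pi)^2+a^2]$. The second derivative of that function is less than 1 in modulus, so $|\Delta'|\le0.04$.

Thus $|\Delta|<\pi/2$ and $\operatorname{Re}R_{-1}\ge0$. It follows that $\operatorname{Re}\sum R_m\ge0.7$ and $\sum|R_m|\le2.3$, which completes (6).

*Inside the band.* Here $u>2a$, and every $R_m$ with $m\ne0$ gains a factor $\varepsilon$ from (5). The sum in (7) is at most

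$$
\varepsilon\left(e^{0.47-2.6}+1.29\,e^{0.07-2.6}\right)<\varepsilon/3 .
$$

By (6), $|\Theta_0|$ is bounded below on the real axis. So $G/\Theta_0=O(|\omega|^{-3})$, and $k$ is real and continuously differentiable.

Folding the integral for $k$ onto one period gives

$$
Sx(t)=\frac1{2\pi}\int_{-\pi}^{\pi}E(\omega,t)X(\omega)\,d\omega,
\qquad
E=\frac{\Theta_t}{\Theta_0}=e^{i\omega t}\,\frac{\sum_mR_me^{2\pi imt}}{\sum_mR_m},
$$

where $X(\omega)=\sum_jx_je^{-i\omega j}$. From (6) and (7), for every real $t$,

$$
|E(\omega,t)|\le4,\qquad
|E(\omega,t)-e^{i\omega t}|\le\frac{2\varepsilon/3}{1-\varepsilon/3}\le\varepsilon\quad(|\omega|<\Omega). \tag{9}
$$

The samples of $h$ have $X=\hat h$ on $[-\pi,\pi]$. The Cauchy–Schwarz inequality now gives (3) with $M=4$.

### 3.3 The State

For $t\ge0$, $\Theta_t$ is bounded, analytic and $2\pi$-periodic in the upper half-plane. It is therefore a bounded analytic function of $z=e^{i\zeta}$ in the unit disc.

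The bound $\operatorname{Re}(\Theta_0/G)\ge0.4$ persists for $|\operatorname{Re}\zeta|\le\pi$ and all sufficiently small $\operatorname{Im}\zeta>0$, for three reasons:

- The interval $[-\Omega,\Omega]$ subtends no larger an angle at $\zeta+2\pi m$ than at $\zeta$. So the singular factor in (4) contributes at most 1 to $|R_m|$, which is all that the modulus estimates for (6) used.
- The other factors are continuous up to the axis, and their ratios are uniformly $O(|m|^{-3})$.
- Where its phase was used, $R_{-1}$ is itself continuous up to the axis.

Hence $|\Theta_0|$ is bounded below near the unit circle.

Now follow a horizontal line just above the axis through one period. The phase of $\Theta_0/G$ changes by less than $\pi$. The change in the phase of $G$ tends to $2\Phi(\pi)=2\pi r$ as the line approaches the axis. By the argument principle, $\Theta_0$ has exactly $r$ zeros in the disc, counted with multiplicity.

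Let $Q(z)=\sum_{l=0}^rQ_lz^l$ be the monic polynomial with these zeros. It is real, by the symmetry of $G$. Subtracting principal parts gives, for $t\ge0$,

$$
\frac{\Theta_t}{\Theta_0}=\frac{\sum_{l<r}P_l(t)z^l}{Q(z)}+(\text{a bounded analytic function in the disc}).
$$

On the unit circle, the coefficient of $z^j$ on the left is $k(t-j)$. The first term on the right contains only negative powers of $z$, and the second contains none. Therefore

$$
Sx(t)=\sum_{j\ge0}k(t-j)x_j+\sum_{l=0}^{r-1}P_l(t)w_l\qquad(t\ge0), \tag{10}
$$

where $w_j=\frac1{2\pi}\int_{-\pi}^\pi e^{i\omega j}X(\omega)/Q(e^{i\omega})\,d\omega$. This sequence is generated by the stable forward recursion

$$
w_{j+r}=x_j-\sum_{l<r}Q_lw_{j+l}. \tag{11}
$$

The state $(w_A,\dots,w_{A+r-1})$ involves only samples before $A$. Translating (10) by $A$ proves part (i). ∎

## 4 Frame Function - `makeframe`

The projector $S$ needs little from the past, and its mirror image needs little from the future. A smooth cutoff joins the two.

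### 4.1 The Cutoff

Let $q=\lceil L\rceil$, $\eta>0$ and $\Lambda\ge2eq/\eta$. Let $\varrho$ be the density of a sum of $q$ independent variables uniform on $[0,\Lambda/q]$, and put $\chi(t)=\int_t^\infty\varrho$. Then $0\le\chi\le1$, with $\chi=1$ for $t\le0$ and $\chi=0$ for $t\ge\Lambda$. Also

$$
|\hat\varrho(\omega)|\le\left(\frac{2q}{\Lambda|\omega|}\right)^q\le\varepsilon\left(\frac\eta{|\omega|}\right)^q .
$$

Define $\chi_1(t)=\frac i{2\pi}\int_{|\omega|>\eta}\hat\varrho(\omega)e^{i\omega t}\,d\omega/\omega$ and $\chi_0=\chi-\chi_1$. The derivative of $\chi_0$ has no frequencies beyond $\eta$. Hence

$$
\chi=\chi_0+\chi_1,\qquad\operatorname{supp}\hat\chi_0\subset[-\eta,\eta],\qquad|\chi_1|\le\varepsilon/\pi . \tag{12}
$$

### 4.2 Reconstruction in One Frame

Build $S$ for bandwidth $\Omega+\eta$, and let $\tilde S$ have the kernel $k(-t)$. On the frame $[0,\Lambda]$, `makeframe` returns

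$$
y=S(\chi x)+\tilde S((1-\chi)x).
$$

The sequence $\chi x$ equals $x$ before the frame and vanishes after it. By (10), the first term is a finite combination of the frame's samples and the forward state of $x$ at $0$. Likewise, the second term needs only the frame's samples and the backward state at $\Lambda$.

For the error, note that $\chi_0h$ and $(1-\chi_0)h$ lie in $B_{\Omega+\eta}$ and add up to $h$. Each has norm at most $(1+\varepsilon/\pi)\|h\|$. Apply part (i) to each, counting the samples of $\pm\chi_1h$ as part of the perturbation. This gives

$$
|y(t)-h(t)|\le\left[2\varepsilon\left(1+\frac\varepsilon\pi\right)+\frac{8\varepsilon}\pi\right]\|h\|+8\|e\|\le5\varepsilon\|h\|+8\|e\|,
$$

which is part (ii). ∎

## 5 Detector Projector - `armproj`

For a source in the direction $\hat n$, the TT gauge perturbation is

$$
h_{ij}(t,\vec x)=\sum_{P=+,\times}e^P_{ij}\,h_P(t+\hat n\cdot\vec x/c).
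$$

To first order, it changes the travel time of light with unit direction $\hat p$ by $\frac12\int\hat p^i\hat p^jh_{ij}\,dt$, integrated along the unperturbed path [2, 3]. One strain sample is accordingly modeled as

$$
h_{\rm det}=\tfrac12\langle\hat p^i\hat p^jh_{ij}\rangle_1-\tfrac12\langle\hat p^i\hat p^jh_{ij}\rangle_2=\sum_P\int h_P\,d\mu_P . \tag{13}
$$

The brackets are time averages over the round trip in each arm that ends at the sampling time. The paths follow the detector's motion, so the signed measures $\mu_P$ may change from sample to sample.

Since $|\hat p^i\hat p^je^P_{ij}|\le1$, each $\mu_P$ has total variation at most 1. A resonant Fabry–Perot arm, normalized to unit gain at zero frequency, averages successive round trips with positive geometric weights and preserves this bound. GravEn's projection is the case in which $\mu_P$ is a point mass of weight $F_P$.

The function `armproj` returns $y_{\rm det}=\sum_P\int y_P\,d\mu_P$. If a measure meets several frames, their contributions are added. By part (ii),

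$$
|y_{\rm det}-h_{\rm det}|\le\sum_P\left(5\varepsilon\|h_P\|+8\|e_P\|\right).
$$

This holds for every sample of every detector, whatever the arm length, trajectory, sampling rate, sky location and arrival time.

For a static detector sampled at the waveform's rate, the projector of part (i) gives more. By (9), the simulated transfer function of each polarization is within $\varepsilon$ of the exact one at every frequency in the band.

## 6 Minimum Size of the State

This section proves part (iii). It constructs a large linear space of past inputs whose effects on the future are too big to ignore. The Borsuk–Ulam theorem then applies, as in the theory of nonlinear widths [13].

Let $g$ be a real function in the Sobolev space $H^1(\mathbb R)$ that vanishes for $t\ge0$. Write $g=g_b+g_o$, where $g_b$ has the frequencies $\delta\le|\omega|\le b$ and $g_o$ has the others. Define

$$
[g]=\varepsilon\|g_b\|+\|g_o\|_{H^1},\qquad x^g_j=(-1)^jg(j).
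$$

Let $\mathcal H$ be the Hilbert transform, with multiplier $-i\operatorname{sgn}\omega$.

### 6.1 Inputs That the State Cannot Distinguish

Suppose that $x^g$ and $-x^g$ have the same state. The claim is that

$$
\|\mathcal Hg\|_{L^2(0,\infty)}\le K[g],\qquad K=CML^2\sqrt T\ge1. \tag{14}
$$

Put $f=\mathcal Hg_b$ and

$$
h(t)=\operatorname{Re}\left[e^{-i\pi t}(g_b+if)\right]=g_b(t)\cos\pi t+f(t)\sin\pi t .
$$

The spectrum of $g_b+if$ lies in $[\pi-\Omega,\pi+\Omega]$. So $h\in B_\Omega$ and $\|h\|\le\sqrt2\|g_b\|$. Moreover $x^g$ has the form (1), with $e_j=(-1)^jg_o(j)$ and $\|e\|\le\sqrt2\|g_o\|_{H^1}$.

Both inputs vanish for $j\ge0$, so they produce the same output. By (3), this output approximates both $h$ and $-h$. Hence $|h|\le\sqrt2M[g]$ on $[0,T]$. There $g_b=-g_o$ and $|g_o|\le\|g_o\|_{H^1}$, so

$$
|f(t)\sin\pi t|\le3M[g]\qquad(0\le t\le T).
$$

*Removing the sine.* Let $d=\lceil L\rceil+23$. On an interval $[j,j+1]\subset[0,T]$, let $p$ be the Taylor polynomial of $f$ of degree $d$ about the midpoint. Since $f$ has bandwidth less than $2\pi$,

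$$
|f-p|\le\frac{\sqrt2\,\pi^{d+1}}{(d+1)!}\|g_b\|\le\varepsilon\|g_b\|.
$$

Markov's inequality gives $|p'|\le2d^2\max|p|$ on this interval. So $|p|\ge\frac12\max|p|$ at some point at least $1/(4d^2)$ from both ends. At that point $|\sin\pi t|\ge1/(2d^2)$. It follows that

$$
\max|p|\le4d^2(3M+1)[g].
$$

Thus $|f|\le CML^2[g]$ on $[0,T]$. Since $\|\mathcal Hg-f\|=\|g_o\|$, the interval $(0,T)$ obeys the bound (14).

*Times after $T$.* Use (12) with $\eta=\delta$ and $\Lambda=T$. Then

$$
g=\chi g=\chi_0g_b+\chi_1g_b+\chi g_o .
$$

Multiplication by $\chi_0$ cannot change the sign of a frequency of $g_b$. So $\mathcal H(\chi_0g_b)=\chi_0f$, which is Bedrosian's identity [14]. For $t\ge T$ one has $\chi_0=-\chi_1$. Therefore

$$
\|\mathcal Hg\|_{L^2(T,\infty)}\le\frac{2\varepsilon}\pi\|g_b\|+\|g_o\|\le[g].
$$

This proves (14).

### 6.2 A Space of Inputs That Must Be Distinguished

The next step uses a known fact about prolate spheroidal functions. Let $J$ be an interval, $\kappa>0$, $N=\kappa|J|/\pi$ and $0<\theta\le1/4$. Then there is a real subspace $W\subset B_\kappa$ with

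$$
\dim W\ge N-C\ln(N+2)\ln(1/\theta),\qquad
\int_{\mathbb R\setminus J}\varphi^2\le\theta\|\varphi\|^2\quad(\varphi\in W). \tag{15}
$$

Indeed, at least $\lfloor N\rfloor$ concentration eigenvalues are $\ge1/2$ [15], and at most $C\ln(N+2)\ln(1/\theta)$ eigenvalues lie in $(\theta,1-\theta)$ [16].

Apply (15) with

$$
K_1=45K\sqrt L,\qquad\theta=K_1^{-2},\qquad\kappa=\frac{L-\ln K_1}{2\pi},\qquad
J=\left[-2\ln\frac b\delta,\,-\frac1L\right].
$$

Note that $\ln K_1\le C\ln(M\lambda)$ and $\ln(b/\delta)\le\ln\lambda$. If $\kappa\le0$ or $J$ has empty interior, then $r_*\le C\ln\lambda\ln(M\lambda)$ and (iii) is trivial. Otherwise

$$
r_*\ge N\ge r_*-\frac{\ln K_1\,\ln(b/\delta)}{\pi^2}-1,
$$

and so

$$
\dim W\ge r_*-C\ln\lambda\,\ln(M\lambda). \tag{16}
$$

*A conformal change of variable.* For $\operatorname{Re}s>0$, define

$$
\xi(s)=\log\frac{s^2+\delta^2}{s^2+b^2},\qquad
D(s)=\exp\left(2\kappa\int_\delta^b\frac{s\,d\omega}{s^2+\omega^2}\right).
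$$

The map $\xi$ acts as follows.

- It takes the positive real axis increasingly onto $(-2\ln(b/\delta),0)$.
- It takes the two bands $s=i\omega$, $\delta<|\omega|<b$, onto the lines $\operatorname{Im}\xi=\pm\pi$.
- It takes the rest of the imaginary axis twice over two real rays outside the interior of $J$.

The function $D$ is positive on the positive real axis, and $1\le|D|\le e^{\pi\kappa}$. Its boundary modulus is $e^{\pi\kappa}$ on the bands and 1 elsewhere.

For $\varphi\in W$, put

$$
Y(s)=\varphi(\xi(s))\sqrt{\xi'(s)},\qquad \xi'(s)=\frac{2s(b^2-\delta^2)}{(s^2+\delta^2)(s^2+b^2)} .
$$

Let $\|\varphi\|=1$. A change of variable and Plancherel's theorem give

$$
\int_{\rm bands}|Y(i\omega)|^2d\omega\le2e^{2\pi\kappa},\qquad
\int_{\rm rest}|Y(i\omega)|^2d\omega\le2K_1^{-2}. \tag{17}
$$

The function $\varphi$ is bounded on $|\operatorname{Im}\xi|\le\pi$. The factor $\sqrt{\xi'}$ is outer, being a product of powers of linear factors that vanish on the imaginary axis. Thus $Y$ is in the Smirnov class and has square-integrable boundary values. By Smirnov's theorem [17], it belongs to the Hardy space $H^2$.

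The Paley–Wiener theorem now supplies real square-integrable functions $g$ and $v$, supported on opposite half-lines, with

$$
\int_{-\infty}^0g(t)e^{st}dt=\frac{b\,D(s)Y(s)}{s+b},\qquad
\int_0^\infty v(t)e^{-st}dt=\frac{Y(s)}{D(s)} .
$$

The map $\varphi\mapsto g$ is linear. From (17) and $\pi<b<2\pi$,

$$
\|g_b\|\le e^{2\pi\kappa}=\frac1{\varepsilon K_1},\qquad
\|g_o\|_{H^1}\le\frac4{K_1},\qquad\|v\|\le1 .
$$

So $g\in H^1(\mathbb R)$ and $K[g]\le5K/K_1=1/(9\sqrt L)$.

*The effect on the future.* For $t'<0<t$ one has $1/(t-t')=\int_0^\infty e^{-s(t-t')}ds$. Hilbert's inequality justifies exchanging the integrals. The factors $D$ cancel, leaving

$$
\int_0^\infty v\,\mathcal Hg\,dt=\frac1\pi\int_0^\infty\frac b{s+b}\,\varphi(\xi(s))^2\,\xi'(s)\,ds .
$$

When $\xi(s)\in J$,

$$
\frac1{2L}\le1-e^{\xi(s)}=\frac{b^2-\delta^2}{s^2+b^2}\le\frac{2b^2}{(s+b)^2},
$$

so $b/(s+b)\ge1/(2\sqrt L)$. Also $\int_J\varphi^2\ge3/4$. Consequently every unit vector $\varphi\in W$ gives

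$$
\|\mathcal Hg\|_{L^2(0,\infty)}\ge\frac3{8\pi\sqrt L}>\frac1{9\sqrt L}\ge K[g]. \tag{18}
$$

### 6.3 The Lower Bound

Suppose that $n<\dim W$. The map $\varphi\mapsto\sigma(x^g)$ is continuous from the unit sphere of $W$ to $\mathbb R^n$. By the Borsuk–Ulam theorem, it takes the same value at some pair $\pm\varphi$. The corresponding $g$ satisfies both (14) and (18), which is impossible. Hence $n\ge\dim W$, and (16) proves part (iii). ∎

## 7 Injecting the Simulated Response Into Detector Frames

A mock data challenge needs to compute the boundary states only once per waveform. Afterwards the frames can be generated in any order, for any source position and any network. The output is strain, and conversion to transducer units is a separate calibration step, as in [1].

The states are best stored in an orthonormal basis of the functionals $x\mapsto w_l$. The coefficient vector in (10) then has norm $\|(k(t-j))_{j<0}\|\le4$. Errors in a stored state are therefore amplified by at most a factor of 4.

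The result has the following limits.

- The optimality concerns the number of real values that cross a boundary. It does not concern the arithmetic performed inside a frame.
- The lower bound assumes that one state serves all arrival times. A state designed for one fixed delay can be smaller.
- The error bounds are relative to the model (13) and assume exact arithmetic. Rounding in the recursion (11) and quadrature of the kernel have not been analyzed, and no implementation is reported.
- Unevenly sampled waveforms still have to be resampled first.
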